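\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\Th}{Th}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Tractable Combinations of Decision Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when decision procedures for constraint satisfaction problems (CSPs) can be combined in polynomial time. For procedures that share a finite domain, we prove that the tractability theorem of Bulatov and Zhuk remains true when the constraints have unbounded arity and are accessible only through satisfiability queries. Hence the P versus NP-complete dichotomy holds for constraints given by automata, which answers a question of Bulatov, Gong, Khoussainov, and Wang. For procedures that share only equality and disequality, we classify the combinations of two infinite structures without algebraicity that can prevent crosses, provided that one of them is transitive. Besides the case of Nelson and Oppen there is exactly one further tractable case. It refutes a conjecture of Bodirsky, Greiner, and Rydval, unless P~$=$~NP.
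\end{abstract}

\maketitle

\section{Introduction}

Satisfiability problems often consist of several parts, each of which has its own specialised algorithm. Suppose that we can decide the satisfiability of formulas $\phi_1$ of one kind and of formulas $\phi_2$ of another kind in polynomial time. The \emph{combination problem} asks when the two algorithms, used as black boxes, yield a polynomial-time algorithm for conjunctions $\phi_1\wedge\phi_2$.

The classical answer is due to Nelson and Oppen~\cite{NO79,Opp80}. It applies if the two theories are stably infinite and convex and have nothing in common except equality and disequality. Schulz~\cite{Sch00} showed that many combinations with a non-convex theory are NP-hard. Bodirsky and Greiner~\cite{BG20} proved that convexity is necessary for a class of $2$-set-transitive $\omega$-categorical structures, and found tractable non-convex combinations outside this class~\cite{BG21}. Bodirsky, Greiner, and Rydval~\cite{BGR22} classified all combinations of first-order reducts of $(\Q;<)$. They pointed out the lack of a general theory of tractable combinations, and conjectured that convexity is necessary for all $\omega$-categorical structures without algebraicity that satisfy a mild expressivity condition, called cross prevention.

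If the shared variables range over a finite set, then convexity is no longer the relevant condition. The natural candidate is a common weak near-unanimity polymorphism, which characterises the tractable finite-domain CSPs by the theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}. However, $\phi_1$ and $\phi_2$ define relations of unbounded arity on the shared variables, in general with exponentially many tuples. The algorithms of Bulatov and Zhuk need the tuples to be listed: the former tests and deletes individual tuples, and the latter replaces relations by weaker ones (see also~\cite{Zhu18}). So they do not combine decision procedures.

\subsection{Contributions}
Our main result says that a common weak near-unanimity polymorphism does suffice. The algebraic terminology is recalled in Section~\ref{sec:ua}.

\begin{thm}\label{thm:oracle}
Let $w$ be a special weak near-unanimity operation on a finite set $D$. There is a deterministic polynomial-time oracle algorithm that decides the satisfiability of
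\[ R_1(\bar x_1)\wedge\dots\wedge R_m(\bar x_m), \]
where $R_1,\dots,R_m$ are relations on $D$ of arbitrary arity that are preserved by $w$. The input consists only of the tuples of variables $\bar x_1,\dots,\bar x_m$. The only access to a relation $R_j$ is through queries of the form
\[ \text{``is } R_j\cap(B_1\times\dots\times B_k) \text{ non-empty?''} \]
where $B_1,\dots,B_k$ are subuniverses of $(D;w)$.
\end{thm}

This yields a combination theorem that needs no model-theoretic assumptions. We write $\fA_1\cup\fA_2$ for the structure whose domain is the union of the two domains and which carries the relations of both structures.

\begin{cor}\label{cor:sort}
Let $\fA_1$ and $\fA_2$ be structures with disjoint finite relational signatures whose domains intersect in a finite non-empty set $D$. Suppose that $D$ and its one-element subsets are relations of both structures. Then at least one of the following holds.
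\begin{enumerate}
\item $\CSP(\fA_1\cup\fA_2)$ is NP-hard.
\item There is a special weak near-unanimity operation $w$ on $D$ that preserves every relation on $D$ with a primitive positive definition in $\fA_1$ or in $\fA_2$. In this case $\CSP(\fA_1\cup\fA_2)$ has a polynomial-time Turing reduction to the CSPs of the expansions of $\fA_1$ and $\fA_2$ by the subuniverses of $(D;w)$.
\end{enumerate}
\end{cor}

Our second contribution concerns the setting of Nelson and Oppen, where the shared variables range over an infinite set. In the following, a \emph{formula} is a finite conjunction of atomic formulas. The \emph{kernel} of a solution is the equivalence relation that relates the variables with the same value. For a set $X$ of variables, $[X]$ denotes the formula stating that all variables in $X$ are equal.

\begin{defi}\label{def:flat}
A structure is \emph{$2$-convex} if every formula that implies a disjunction of equalities already implies the disjunction of at most two of them. It is \emph{flat} if for every satisfiable formula $\phi$ there is an equivalence relation $\varepsilon$ on its variables with the following property: an equivalence relation $\pi$ is the kernel of a solution of $\phi$ if and only if $\pi\supseteq\varepsilon$ and $\phi\wedge[X]\wedge[Y]$ is satisfiable for all classes $X,Y$ of $\pi$.
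\end{defi}

The random graph is flat, whereas $(\Q;<)$ and the Henson graphs are not. We call a structure \emph{admissible} if it is infinite, has no algebraicity, and has a finite relational signature with a symbol for $\neq$. It is \emph{transitive} if all its elements satisfy the same first-order formulas. Neither notion requires $\omega$-categoricity.

\begin{thm}\label{thm:infinite}
Let $T_1$ and $T_2$ be the theories of admissible structures $\fA_1$ and $\fA_2$ with disjoint signatures. Suppose that both structures can prevent crosses and that $\fA_2$ is transitive. Then $\CSP(T_1\cup T_2)$ has a polynomial-time Turing reduction to $\CSP(\fA_1)$ and $\CSP(\fA_2)$ if
\begin{enumerate}
\item both structures are convex, or
\item $\fA_1$ is $2$-convex and $\fA_2$ is flat.
\end{enumerate}
In all other cases $\CSP(T_1\cup T_2)$ is NP-hard.
\end{thm}

The second case contains a counterexample to the conjecture in~\cite[Section~7]{BGR22}, unless P~$=$~NP (Example~\ref{exa:counter}). On the other hand, our next result implies that the conjecture holds for transitive structures with $\neq$. It extends Theorem~1.4 in~\cite{BG20}, which requires $\omega$-categoricity and $2$-set-transitivity.

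\begin{thm}\label{thm:transitive}
Let $T_1$ and $T_2$ be the theories of transitive admissible structures with disjoint signatures. Then $\CSP(T_1\cup T_2)$ is NP-hard unless both structures are convex or one of them cannot prevent crosses. In the last case, $\CSP(T_1\cup T_2)$ is the CSP of an expansion of the other structure by relations that are definable from equality.
\end{thm}

\subsection{Significance of the Result for Succinct Constraints}
Constraints of large arity are rarely specified by listing their tuples. Chen and Grohe~\cite{CG10} studied CSPs whose constraints are given by decision diagrams and similar formalisms. Bulatov, Gong, Khoussainov, and Wang~\cite{BGKW26} considered the relations formed by the words of a given length that are accepted by a finite automaton. They asked whether the resulting problem is in P or NP-complete for every automaton. They proved this for the two-element domain, and gave algorithms for some classes of polymorphisms, including near-unanimity and affine operations. Theorem~\ref{thm:oracle} answers the question for all finite domains, and for all such formalisms at once.

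\begin{cor}\label{cor:succinct}
Let $\Gamma$ be a set of relations on a finite set $D$, encoded in such a way that, given the code of $R\in\Gamma$ and sets $B_1,\dots,B_k\subseteq D$, one can decide in polynomial time whether $R\cap(B_1\times\dots\times B_k)$ is non-empty. With this encoding, $\CSP(\Gamma)$ is in P if $\Gamma$ has a weak near-unanimity polymorphism, and NP-complete otherwise.
\end{cor}

The assumption holds for nondeterministic automata, read-once branching programs, and context-free grammars, and for every global constraint with a polynomial-time arc-consistency propagator.

Theorem~\ref{thm:oracle} also has a purely information-theoretic consequence. If two parties each know a $k$-ary relation preserved by $w$, then they can decide whether the relations intersect by exchanging polynomially many bits. Note that the number of such relations can be doubly exponential in $k$, for instance if $w$ is the ternary minimum on $\{0,1\}$.

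\subsection{Outline of the Article}
Section~\ref{sec:prelim} collects definitions and the known results that we use. The only deep one in the proof of Theorem~\ref{thm:oracle} is Zhuk's description of consistent instances without a solution.

Theorem~\ref{thm:oracle} and its corollaries are proved in Section~\ref{sec:finite}. The case distinction in our algorithm is modelled on that of Bulatov~\cite{Bul17}, and so is the use of solutions of a quotient to retract an instance, which goes back to Mar\'oti~\cite{Mar10}. The idea of justifying an algorithm of this kind by Zhuk's theorems is due to Markovi\'c, Mar\'oti, McKenzie, and Proki\'c~\cite{MMMP26}, who applied it to semilattices of Mal'cev blocks; see also~\cite{MMP26}. What we add is an algorithm that only ever restricts, factors, or retracts the domains of single variables, so that it never needs the list of tuples of a constraint.

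Section~\ref{sec:tractable} contains the new algorithm for infinite domains and the counterexample. The hardness results, and the proofs of Theorems~\ref{thm:infinite} and~\ref{thm:transitive}, are in Section~\ref{sec:hard}. These two sections do not depend on Section~\ref{sec:finite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model Theory}
Equalities count as atomic formulas. For a structure $\fA$, the problem $\CSP(\fA)$ asks whether a given formula has a solution in $\fA$. For a theory $T$, the problem $\CSP(T)$ asks whether it has a solution in some model of $T$. A \emph{primitive positive definition} is a formula in which some variables are existentially quantified. A structure has \emph{no algebraicity} if every finite set that is first-order definable with parameters consists of parameters only. We use this property only through the following lemma.

\begin{lem}[Gluing]\label{lem:glue}
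Let $s$ and $t$ be solutions of formulas $\phi$ and $\psi$ in an admissible structure $\fA$, and let $Z$ be the set of common variables of $\phi$ and $\psi$. Suppose that $s$ and $t$ agree on $Z$, or that $\fA$ is transitive and $|Z|=1$. Then $\phi\wedge\psi$ has a solution whose kernel is generated by the kernels of $s$ and $t$.
\end{lem}
\begin{proof}
In the second case, the possible values of the common variable in solutions of $\psi$ with the same kernel as $t$ form a non-empty set that is definable without parameters. By transitivity this set contains all elements, so we may assume that we are in the first case.

Let $c$ be a value of $t$ outside $t(Z)$. The elements that can replace $c$ in the solution $t$ form a set that contains $c$ and is definable with the other values of $t$ as parameters. This set is therefore infinite, and we may replace $c$ by an element outside the images of $s$ and $t$. Doing this successively for all such $c$ gives the required solution.
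\end{proof}

We say that the new solution is obtained by \emph{gluing over $Z$}. The set $Z$ may be empty.

A \emph{gadget} is a formula together with a list of pairs of variables, its \emph{ports}, where all variables in ports are distinct. A solution \emph{closes} a port if it assigns the same value to its two variables. A gadget \emph{realises} a set $S$ of ports if some solution closes the ports in $S$ and satisfies no other equality between port variables. In this terminology, a structure \emph{can prevent crosses}~\cite{BG20,BGR22} if it has a gadget with two ports which realises $\{1\}$ and $\{2\}$ and in which no solution closes both ports.

\subsection{Universal Algebra}\label{sec:ua}
An operation $w$ of arity $n\geq3$ is a \emph{weak near-unanimity operation} (WNU) if the value $w(a,\dots,a,b,a,\dots,a)$ does not depend on the position of $b$. We denote this value by $\tau_a(b)$. A WNU is \emph{special} if $\tau_a(a)=a$ and $\tau_a\circ\tau_a=\tau_a$ for all $a$. A \emph{polymorphism} of a set of relations is an operation that preserves all of them.

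\begin{thm}[\cite{BJK05,MM08}]\label{thm:wnu}
Let $\Gamma$ be a set of relations on a finite set $D$. If $\Gamma$ has no WNU polymorphism, then $\CSP(\Gamma_0)$ is NP-hard for some finite $\Gamma_0\subseteq\Gamma$. Otherwise, there are a unary polymorphism $e$ of $\Gamma$ with $e\circ e=e$ and a special WNU on $e(D)$ that preserves $e(R)$ for all $R\in\Gamma$.
\end{thm}

A \emph{subuniverse} of an algebra $(A;w)$ is a subset that is closed under $w$; the empty set is allowed. If $w$ is special, then all singletons and all congruence classes are subuniverses. A finite algebra with at least two elements is \emph{subdirectly irreducible} if it has a least congruence other than equality, called its \emph{monolith}. Otherwise it has two congruences different from equality whose intersection is equality.

An operation $m$ is a \emph{Mal'cev operation} if $m(a,b,b)=m(b,b,a)=a$. A \emph{fork} of a relation $R$ is a triple $(i,a,b)$ such that two tuples of $R$ agree on the first $i-1$ coordinates and have the values $a$ and $b$ at coordinate $i$; we allow $a=b$. A \emph{compact representation} of $R$ is a subset of $R$ that consists of two such tuples for each fork.

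\begin{thm}[Bulatov and Dalmau~\cite{BD06}]\label{thm:bd}
Let $R$ be a subuniverse of a product of algebras of bounded size whose basic operation is a Mal'cev operation. From a compact representation of $R$ and coordinates $i,j$ one can compute a compact representation of $\{t\in R\mid t_i=t_j\}$ in polynomial time.
\end{thm}

In~\cite{BD06} this is stated for powers of one algebra. The algorithm applies the operation coordinatewise and works unchanged for different factors.

\subsection{The Conditions of Nelson and Oppen}
A structure is \emph{convex} if every satisfiable formula that implies a disjunction of equalities implies one of them. Equivalently, among the kernels of the solutions of a satisfiable formula there is a least one. Flat structures are convex, and $\varepsilon$ in Definition~\ref{def:flat} is the least kernel. A countable $\omega$-categorical structure with $\neq$ is convex if and only if it has a binary injective polymorphism (see~\cite[Theorem~3.1]{BG20}).

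Let $T_1,T_2$ be the theories of infinite structures $\fA_1,\fA_2$ with disjoint signatures, and let $\phi_i$ be a formula over $\fA_i$. Then $\phi_1\wedge\phi_2$ is satisfiable in a model of $T_1\cup T_2$ if and only if there are solutions $s_i$ of $\phi_i$ in $\fA_i$ whose kernels agree on the shared variables~\cite{NO79}. We call such a pair a solution of $\phi_1\wedge\phi_2$. If both structures are convex and contain $\neq$, then exchanging implied equalities is a polynomial-time Turing reduction from $\CSP(T_1\cup T_2)$ to $\CSP(\fA_1)$ and $\CSP(\fA_2)$~\cite{NO79,Opp80}.

\subsection{Consistent Instances over Finite Domains}\label{sec:zhuk}
Fix a special WNU $w$ of arity $n$ on a finite set $D$. An \emph{instance} $I$ has finitely many variables $x$, each with a \emph{domain} $D_x$ that is a quotient of a subalgebra of $(D;w)$. It has finitely many \emph{constraints} $R(x_1,\dots,x_k)$, where the $x_i$ are distinct and $R$ is a subuniverse of $D_{x_1}\times\dots\times D_{x_k}$. We assume that every variable occurs in a constraint.

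The following notions are from~\cite{Zhu20,Zhu24}. A constraint, or the solution set, is \emph{subdirect} if its projection to each of its variables $x$ is $D_x$. A \emph{path} is a sequence $x_0,C_1,x_1,\dots,C_\ell,x_\ell$ where $C_i$ is a constraint containing $x_{i-1}$ and $x_i$. It \emph{connects} $a_0$ to $a_\ell$ if there are $a_1,\dots,a_{\ell-1}$ such that $(a_{i-1},a_i)$ lies in the projection of $C_i$ to $(x_{i-1},x_i)$ for all $i$. An instance is
\begin{itemize}
\item \emph{cycle-consistent} if all constraints are subdirect and every path from $x$ to $x$ connects every $a\in D_x$ to itself;
\item \emph{linked} if for all $x$ and $a,b\in D_x$ some path from $x$ to $x$ connects $a$ to $b$;
\item \emph{fragmented} if some two of its variables are not joined by a path;
\item \emph{irreducible} if every instance that consists of projections of its constraints is fragmented, or linked, or has a subdirect solution set.
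\end{itemize}
An \emph{expanded covering} of $I$ is an instance $\Upsilon$ with a domain-preserving map $S$ from its variables to those of $I$ such that each constraint $C(y_1,\dots,y_k)$ of $\Upsilon$ is of one of two kinds. Either all $S(y_i)$ are equal and $C$ contains all constant tuples, or the $S(y_i)$ are distinct variables of a constraint of $I$ that implies $C(S(y_1),\dots,S(y_k))$.

A variable of a constraint is \emph{stable} under a congruence $\sigma$ if replacing its value in a satisfying tuple by a $\sigma$-equivalent value always gives a satisfying tuple. For a prime $p$ that divides $n-1$, let $w$ act on $\Z_p$ as the sum of its arguments. We call a congruence $\sigma$ of $(A;w)$ \emph{perfect} if for some such $p$ there is a subuniverse $\zeta$ of $A\times A\times\Z_p$ whose projection to the first two coordinates properly contains $\sigma$, and
\[ (a,a')\in\sigma \iff c=0 \qquad\text{for all } (a,a',c)\in\zeta. \]
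Every \emph{perfect linear congruence} in the sense of~\cite{Zhu24} is perfect by definition.

\begin{thm}[Zhuk~\cite{Zhu24}, Section~3]\label{thm:zhuk}
Every cycle-consistent irreducible instance without a solution has an expanded covering $\Upsilon$ such that
\begin{enumerate}
\item the solution set of $\Upsilon$ is not subdirect, and
\item every variable of every constraint of $\Upsilon$ is stable under a perfect congruence of its domain.
\end{enumerate}
\end{thm}

We explain how to read this off from~\cite{Zhu24}, using the terminology of that article. Weaken the instance until it is crucial in the trivial reduction $D^{(1)}=D$. Expanded coverings, and in particular weakenings, inherit cycle-consistency and irreducibility. Zhuk's main inductive claim says that a crucial instance with these properties has a subdirect solution set (case~(1b)), or has an expanded covering with a linked connected subinstance $\Upsilon$ whose solution set is not subdirect (case~(1c)). Since there is no solution, (1c) applies. The constraints $C$ of a connected instance are rectangular, so each variable $x$ of $C$ is stable under the congruence $\mathrm{Con}(C,x)$. By Zhuk's lemma on cycle-consistent connected instances, these congruences are perfect linear if the instance is linked.

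\section{Combinations over a Finite Domain}\label{sec:finite}

In this section we fix $D$ and $w$ as in Section~\ref{sec:zhuk}. Every constraint $R(x_1,\dots,x_k)$ is given by an oracle that tells us, for subuniverses $B_i$ of $D_{x_i}$, whether $R$ meets $B_1\times\dots\times B_k$. Since singletons are subuniverses, polynomially many queries suffice to compute the projection of $R$ to one variable. They also suffice to find a tuple of $R$ with prescribed values at some coordinates, if there is one. We modify instances in three ways.
\begin{itemize}
\item \emph{Restricting.} Replace $D_x$ by a subuniverse, and keep the tuples whose value at $x$ lies in it.
\item \emph{Factoring.} Replace $D_x$ by a quotient, and every constraint by its image. Every solution is mapped to a solution.
\item \emph{Splitting.} For congruences $\alpha,\beta$ of $D_x$ whose intersection is equality, replace $x$ by two variables with domains $D_x/\alpha$ and $D_x/\beta$, and every constraint by its image under the embedding $D_x\to D_x/\alpha\times D_x/\beta$. This does not affect satisfiability.
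\end{itemize}
Preimages and intersections of subuniverses are subuniverses. Hence, in each case, a query to a new constraint can be answered by one query to the old constraint.

We prove by induction on $N\leq|D|$ that instances whose domains have at most $N$ elements can be decided in polynomial time. For $N=1$ it suffices to check that every constraint is non-empty. So let $N\geq2$ and assume the statement for $N-1$. In Sections~\ref{sec:noncentral} and~\ref{sec:central} all domains have at most $N$ elements, and a domain is called \emph{large} if it has exactly $N$ elements.

\begin{defi}
A subdirectly irreducible domain with monolith $\mu$ is \emph{central} if $\tau_a=\tau_{a'}$ for all $(a,a')\in\mu$.
\end{defi}

\begin{lem}\label{lem:perfect}
If a subdirectly irreducible domain is not central, then each of its perfect congruences contains the monolith.
\end{lem}
\begin{proof}
We have to show that equality is not perfect. Suppose that $\zeta$ witnesses that it is, and let $\rho$ be the projection of $\zeta$ to the first two coordinates. Then $(b,b,0)\in\zeta$ for every $b$. For $(a,a',c)\in\zeta$, apply $w$ to $n-1$ copies of $(a,a',c)$ and one copy of $(b,b,0)$. As $(n-1)c=0$, we obtain $(\tau_a(b),\tau_{a'}(b),0)\in\zeta$, and hence $\tau_a(b)=\tau_{a'}(b)$.

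So $\tau_a=\tau_{a'}$ holds for all pairs in the equivalence relation generated by $\rho$. Since $\rho$ is a subuniverse that properly contains equality, this equivalence relation is a congruence different from equality, and therefore contains the monolith. Thus the domain is central, a contradiction.
\end{proof}

\subsection{Instances without Large Central Domains}\label{sec:noncentral}
We first show that in this case a consistency test is enough.

\begin{prop}\label{prop:noncentral}
Instances in which every large domain is subdirectly irreducible and not central can be decided in polynomial time.
\end{prop}
\begin{proof}
Let $I$ be such an instance, let $x$ be a variable, and let $B$ be a subuniverse of $D_x$. Restrict $D_x$ to $B$. Then repeatedly restrict domains to projections of constraints until all constraints are subdirect. Call the result $I_{x,B}$; it is undefined if a domain becomes empty. An element $a\in B$ \emph{passes the test for $B$} if
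\begin{itemize}
\item $I_{x,B}$ is defined and $a$ lies in its domain of $x$, and
\item after factoring all large domains of $I_{x,B}$ by their monoliths, there is a solution that maps $x$ to the image of $a$.
\end{itemize}
The factored instance has no large domains, so the test takes polynomial time by the induction hypothesis. Let $\Sigma_x$ be the set of all $a\in D_x$ that pass the test for every subuniverse $B$ containing $a$. Every solution $s$ of $I$ satisfies $s(x)\in\Sigma_x$.

The algorithm computes all sets $\Sigma_x$. If one of them is empty, it rejects. If some $\Sigma_x$ lies in a proper subuniverse of $D_x$, it restricts $D_x$ to this subuniverse and starts again. This preserves the solutions and the assumption on large domains, and happens at most $N$ times per variable. Otherwise, the algorithm accepts. It remains to prove that $I$ has a solution if
\begin{equation}\label{eq:star}
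\text{for every } x \text{, the only subuniverse of } D_x \text{ that contains } \Sigma_x \text{ is } D_x. \tag{$*$}
\end{equation}

\smallskip\noindent\textbf{Claim 1.} $I$ is cycle-consistent.

The projection of a constraint to one of its variables $x$ is a subuniverse that contains $\Sigma_x$. So all constraints are subdirect by~\eqref{eq:star}. Now fix a path from $x$ to $x$. The elements that it connects to themselves form a subuniverse. If $a\in\Sigma_x$, then all constraints of $I_{x,\{a\}}$ are subdirect. We can therefore follow the path from $a$ within $I_{x,\{a\}}$, and we must end in $a$. Again~\eqref{eq:star} applies.

\smallskip\noindent\textbf{Claim 2.} $I$ is irreducible.

Let $I'$ consist of projections of constraints of $I$, and suppose that $I'$ is neither fragmented nor linked. Consider the graph on the pairs $(y,b)$, where $y$ is a variable of $I'$ and $b\in D_y$, in which two pairs are adjacent if they occur together in a tuple of a constraint of $I'$. For a connected component $K$ put $K_y=\{b\mid (y,b)\in K\}$. All sets $K_y$ are non-empty, because $I'$ is not fragmented and its constraints are subdirect. As $I'$ is not linked, there are at least two components. Hence $K_y\neq D_y$ for all $K$ and $y$.

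By Claim~1, every path from $y$ to $y$ defines a reflexive relation. Concatenating sufficiently many such paths of $I'$ gives one path that connects $b$ to $b'$ exactly if $(y,b)$ and $(y,b')$ lie in the same component. So the sets $K_y$ are the classes of a congruence of $D_y$, and in particular they are subuniverses.

Let $x$ be a variable of $I'$, let $a\in\Sigma_x$, and let $K$ be the component of $(x,a)$. Since the constraints of $I_{x,K_x}$ are subdirect, the domain in $I_{x,K_x}$ of every variable $y$ of $I'$ is contained in $K_y$. It is therefore not large, and it is not factored in the test for $K_x$. So the solution provided by this test restricts to a solution of $I'$ that maps $x$ to $a$. The projection of the solution set of $I'$ to $x$ is thus a subuniverse containing $\Sigma_x$, and equals $D_x$ by~\eqref{eq:star}.

\smallskip\noindent\textbf{Claim 3.} The instance $\bar I$ obtained from $I$ by factoring all large domains by their monoliths has a subdirect solution set.

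The preimage in $D_x$ of the projection of this solution set to $x$ is a subuniverse. It contains $\Sigma_x$ by the test for $B=D_x$, so the claim follows from~\eqref{eq:star}.

\smallskip
Suppose for contradiction that $I$ has no solution. By Claims~1 and~2, Theorem~\ref{thm:zhuk} provides an expanded covering $\Upsilon$, with map $S$. By Lemma~\ref{lem:perfect}, in every constraint of $\Upsilon$ every variable with a large domain is stable under the monolith.

Let $y$ be a variable of $\Upsilon$ and $b\in D_y$. By Claim~3 there is an assignment $s$ to the variables of $I$ with $s(S(y))=b$ whose image is a solution of $\bar I$. We show that $s\circ S$ satisfies every constraint $C$ of $\Upsilon$. This is clear if $C$ is of the first kind. Otherwise, $C$ is implied via $S$ by a constraint $R$ of $I$. Some tuple of $R$ agrees with $s$ modulo the monolith at the variables with large domains, and agrees with $s$ at all others. This tuple yields a tuple of $C$, which by stability we may change into the values of $s\circ S$, one coordinate at a time.

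So $\Upsilon$ has a solution that maps $y$ to $b$. Since $y$ and $b$ were arbitrary, the solution set of $\Upsilon$ is subdirect, a contradiction.
\end{proof}

\subsection{Instances with Large Central Domains}\label{sec:central}
In the remaining case we retract the instance onto one with a Mal'cev polymorphism.

\begin{prop}\label{prop:central}
Instances in which every large domain is subdirectly irreducible can be decided in polynomial time.
\end{prop}
\begin{proof}
Let $I$ be such an instance, and let $I^*$ be obtained from $I$ by factoring all large central domains by their monoliths. Proposition~\ref{prop:noncentral} applies to $I^*$ and to all its restrictions. By restricting domains to singletons we can therefore compute the projections of the solution set of $I^*$ to single variables, and find solutions with a prescribed value. If $I^*$ has no solution, we reject. If the projection to some variable $x$ is proper, we restrict $D_x$ to its preimage and start again. So we may assume that the solution set of $I^*$ is subdirect.

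\smallskip\noindent\emph{Endomorphisms.}
An \emph{endomorphism} of $I$ is a family of maps $f_x\colon D_x\to D_x$ which, applied coordinatewise, maps every constraint into itself. For a solution $s$ of $I^*$ put $\tau^s_x=\tau_a$, where $a\in D_x$ is any preimage of $s(x)$. This does not depend on the choice of $a$, because only central domains were factored. The family $\tau^s$ is an endomorphism. Indeed, every constraint $R$ contains a tuple $r$ that is a preimage of the corresponding values of $s$, and
\[ \tau^s(t)=w(r,\dots,r,t)\in R \qquad\text{for all } t\in R. \]

We maintain an endomorphism $e$ with $e\circ e=e$, starting with the identity, and write $E_x=e_x(D_x)$. Suppose that there are $x$ and $a\in E_x$ such that $e_x\circ\tau_a$ is not injective on $E_x$. Then we find a solution $s$ of $I^*$ that maps $x$ to the image of $a$, and replace $e$ by
\[ (e\circ\tau^s\circ e)^{N!}. \]
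This is again an endomorphism that equals its own square. No set $E_y$ grows, and $E_x$ shrinks. After at most $N$ rounds per variable, the map $q_a=e_x\circ\tau_a$ is therefore a permutation of $E_x$ for all $x$ and all $a\in E_x$.

Since $e(R)\subseteq R$, the instance $I$ has a solution if and only if the constraints $e(R)$ have a common solution. We can find a tuple of $e(R)$ with prescribed values from the sets $E_x$, if there is one: we find such a tuple in $R$ and apply $e$ to it.

\smallskip\noindent\emph{The Mal'cev operation.}
Define a ternary operation on each $E_x$ by
\[ m(a,b,c)=q_b^{\,N!-1}\bigl(e_x(w(a,b,\dots,b,c))\bigr). \]
Since $w$ is a WNU, we have $m(a,b,b)=m(b,b,a)=q_b^{\,N!}(a)=a$. Moreover, $m$ is given on all sets $E_x$ by the same term in the operation $e\circ w$, and $e\circ w$ preserves every $e(R)$. So $m$ preserves every $e(R)$.

Let $\Pi$ be the Cartesian product of the relations $e(R)$, with one coordinate for each occurrence of a variable in a constraint. We compute a compact representation of $\Pi$ as follows. For every coordinate $i$ and value $a$, find a tuple $t\in\Pi$ with $t_i=a$, if there is one. Then, for every $b$, search for a tuple of $\Pi$ that agrees with $t$ on the first $i-1$ coordinates and has the value $b$ at coordinate $i$. If $(i,a,b)$ is a fork, witnessed by $u$ and $u'$, then the search succeeds, because $m(t,u,u')$ is such a tuple.

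Finally, we use Theorem~\ref{thm:bd} to impose the equalities between the occurrences of each variable, one after the other. We accept if and only if the resulting representation is non-empty.
\end{proof}

\subsection{The Combination Theorem}
We can now complete the induction.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
We remove repeated variables from a constraint by introducing new variables and binary equality constraints, whose queries we answer ourselves. This gives an instance in the sense of Section~\ref{sec:zhuk}. In the induction step, we split every large domain that is not subdirectly irreducible into two smaller ones and apply Proposition~\ref{prop:central}. Splitting at most doubles the size of the instance. The algorithm for $N$ runs in polynomial time apart from polynomially many calls to the algorithm for $N-1$, and $N\leq|D|$ is bounded. So the total running time is polynomial.
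\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sort}]
Let $\Gamma$ be the set of relations on $D$ with a primitive positive definition in $\fA_1$ or in $\fA_2$. They all have such a definition in $\fA_1\cup\fA_2$. So if $\Gamma$ has no WNU polymorphism, then (1) holds by Theorem~\ref{thm:wnu}. Otherwise $\Gamma$ is preserved by a special WNU $w$, because $\Gamma$ contains all singletons and hence $e$ is the identity.

After eliminating equalities, an input of $\CSP(\fA_1\cup\fA_2)$ has the form $\phi_1\wedge\phi_2$, and the shared variables must take values in $D$. The assignments of the shared variables to $D$ that extend to a solution of $\phi_i$ form a relation $R_i\in\Gamma$. The input is satisfiable if and only if $R_1\cap R_2\neq\emptyset$. A query to $R_i$ is an input of the CSP of the expansion of $\fA_i$, so Theorem~\ref{thm:oracle} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:succinct}]
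Membership of a tuple in a relation can be tested with singletons $B_i$, so the problem is in NP. Hardness follows from Theorem~\ref{thm:wnu}. If there is a WNU polymorphism, let $e$ be as in that theorem. Replacing every $R$ by $e(R)=R\cap e(D)^k$ does not affect satisfiability. Queries to $e(R)$ can be answered in polynomial time, so Theorem~\ref{thm:oracle} applies with the domain $e(D)$.
\end{proof}

The following example shows that Theorem~\ref{thm:oracle} would be false if queries could only prescribe the values of some variables.

\begin{exa}\label{exa:needle}
Let $D=\{0,1,\top\}$, and let $w$ be the ternary operation that is the majority on $\{0,1\}$ and returns $\top$ whenever an argument is $\top$. This is a special WNU. It preserves $\{0,1\}$, the set $R$ of all $k$-tuples that contain $\top$, and $R\cup\{s\}$ for every $s\in\{0,1\}^k$. Among the queries in which every $B_i$ is $D$ or a singleton, only the query for $s$ itself distinguishes $R$ from $R\cup\{s\}$. So $2^k$ such queries are needed to decide whether the given relation meets $\{0,1\}^k$.
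\end{exa}

\section{Tractable Combinations over an Infinite Domain}\label{sec:tractable}

From now on all structures are admissible, $\fA_1$ and $\fA_2$ have disjoint signatures, and $T_i=\Th(\fA_i)$. We reduce the combination of a $2$-convex structure and a flat structure to 2-SAT. The first structure will contribute the positive clauses, and the second the negative ones.

\begin{lem}\label{lem:sets}
If a formula over a $2$-convex structure implies $[X_1]\vee\dots\vee[X_m]$, then it implies the disjunction of at most two of the $[X_j]$.
\end{lem}
\begin{proof}
Choose a counterexample $\phi,X_1,\dots,X_m$ for which $\sum_j|X_j|$ is minimal. Then $m\geq3$, and for every $j$ there is a solution $s_j$ of $\phi$ that satisfies no disjunct except $[X_j]$. By $2$-convexity one of the sets, say $X_1$, has at least three elements.

Neither $s_2$ nor $s_3$ is constant on $X_1$. The union of two proper equivalence relations is never the full relation, so there are $x,y\in X_1$ that are separated by both $s_2$ and $s_3$. The formula $\phi$ implies $x=y\vee[X_2]\vee\dots\vee[X_m]$. By minimality two of these disjuncts suffice, and $x=y$ must be among them. So $\phi$ implies $x=y\vee[X_\ell]$ for some $\ell\geq2$. This is violated by $s_2$ or by $s_3$.
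\end{proof}

\begin{lem}\label{lem:small}
For every flat structure there is $k$ with the following property. Let $\phi$ be a satisfiable formula with least kernel $\varepsilon$, and let $\pi\supseteq\varepsilon$ be an equivalence relation that is not the kernel of a solution. Then $\phi\wedge[X]\wedge[Y]$ is unsatisfiable for some sets $X,Y$ of at most $k$ variables, each contained in a class of $\pi$.
\end{lem}
\begin{proof}
Let $\phi^\circ$ be obtained from $\phi$ by replacing every occurrence of a variable by a new variable, and let $\pi^\circ$ be the preimage of $\pi$. Every solution of $\phi$ induces a solution of $\phi^\circ$, so $\pi^\circ$ contains the least kernel of $\phi^\circ$. It is not itself the kernel of a solution, because such a solution would induce a solution of $\phi$ with kernel $\pi$. By flatness, $\phi^\circ\wedge[X^\circ]\wedge[Y^\circ]$ is unsatisfiable for some classes $X^\circ,Y^\circ$ of $\pi^\circ$.

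Suppose that two atomic formulas of $\phi^\circ$ have the same symbol, have variables from $X^\circ$ in the same positions, and have variables from $Y^\circ$ in the same positions. Then deleting one of them, together with its variables, preserves unsatisfiability. Since the signature is finite, a bounded number of atomic formulas remains. Let $X$ and $Y$ be the sets of variables of $\phi$ that correspond to the remaining variables of $X^\circ$ and $Y^\circ$.
\end{proof}

\begin{prop}\label{prop:2sat}
If $\fA_1$ is $2$-convex and $\fA_2$ is flat, then $\CSP(T_1\cup T_2)$ has a polynomial-time Turing reduction to $\CSP(\fA_1)$ and $\CSP(\fA_2)$.
\end{prop}
\begin{proof}
Let $\phi_1\wedge\phi_2$ be the input. By adding conjuncts $x=x$ we may assume that all variables are shared. We reject if $\phi_2$ is unsatisfiable. Otherwise we compute the least kernel $\varepsilon$ of $\phi_2$ by testing the formulas $\phi_2\wedge x\neq y$. We add the equalities of $\varepsilon$ to $\phi_1$, and reject if $\phi_1$ is then unsatisfiable.

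Let $k$ be as in Lemma~\ref{lem:small} for $\fA_2$. Introduce a Boolean variable $b_X$ for each set $X$ of at most $k$ variables, and form the clauses
\begin{align*}
& b_X\vee b_Y && \text{if } \phi_1 \text{ implies } [X]\vee[Y],\\
& \neg b_X\vee\neg b_Y && \text{if } \phi_2\wedge[X]\wedge[Y] \text{ is unsatisfiable,}
\end{align*}
where $X=Y$ is allowed. Each condition can be checked with a bounded number of oracle calls. We accept if and only if these clauses are satisfiable.

A solution of $\phi_1\wedge\phi_2$ satisfies the clauses if $b_X$ is read as $[X]$. Conversely, take a satisfying assignment of the clauses. By Lemma~\ref{lem:sets}, $\phi_1$ has a solution $s$ that violates $[X]$ whenever $b_X$ is false. The kernel of $s$ contains $\varepsilon$. If it were not the kernel of a solution of $\phi_2$, then Lemma~\ref{lem:small} would give a clause $\neg b_X\vee\neg b_Y$ such that $s$ satisfies $[X]$ and $[Y]$. But then $b_X$ and $b_Y$ are both true, a contradiction.
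\end{proof}

The conjecture in~\cite[Section~7]{BGR22} concerns pairs of countably infinite $\omega$-categorical structures without algebraicity that can prevent crosses and are not preserved by all permutations. It predicts that the combination is NP-hard unless both structures have a binary injective polymorphism or both have a constant polymorphism.

\begin{exa}\label{exa:counter}
Let $P,Q,S$ be disjoint countably infinite sets, and let $\fA_1=(P\cup Q\cup S;R,\neq)$, where
\[ R=\{(s,s,p,q),\,(p,q,s,s)\mid p\in P,\ q\in Q,\ s\in S\}. \]
Let $\fA_2$ be the random graph with its edge relation $E$, the relation $N$ of distinct non-adjacent vertices, and $\neq$. Both structures are $\omega$-categorical and admissible. Neither is preserved by all permutations or by a constant operation. Both can prevent crosses, by the gadgets
\[ R(y,y',v,v')\wedge x\neq y'\wedge u\neq v' \qquad\text{and}\qquad E(x,u)\wedge N(y,v) \]
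with ports $(x,y)$ and $(u,v)$. Moreover, no binary injection preserves $R$, as can be seen by applying it to $(s,s,p,q)$ and $(p,q,s,s)$.

The structure $\fA_2$ is flat and $\CSP(\fA_2)$ is in P. Indeed, an equivalence relation that contains the equalities of a formula is the kernel of a solution unless some class contains both arguments of a conjunct with $E$, $N$, or $\neq$, or two classes are joined by both $E$ and $N$.

Now let $\phi$ be a formula over $\fA_1$, without equalities and without conjuncts $x\neq x$. Form the directed graph with arcs $(x,y)$ and $(u,v)$ for each conjunct $R(x,y,u,v)$. A solution maps each weakly connected component $K$ with at least one arc either to a single element of $S$ or into $P\cup Q$. Let the Boolean variable $c_K$ express the former. Every solution satisfies the following conditions.
\begin{itemize}
\item If $K$ and $K'$ contain the two arcs of a conjunct, then $c_K\leftrightarrow\neg c_{K'}$.
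\item If a variable of $K$ has both an incoming and an outgoing arc, then $c_K$.
\item If $K$ contains both arguments of a conjunct with $\neq$, then $\neg c_K$.
\end{itemize}
Conversely, every assignment that satisfies these conditions comes from a solution in which two different variables are equal only if they lie in a common component $K$ with $c_K$ true. The conditions form an instance of 2-SAT, so $\CSP(\fA_1)$ is in P. Every clause implied by an instance of 2-SAT has an implied subclause with at most two literals, so $\fA_1$ is $2$-convex.

By Proposition~\ref{prop:2sat}, $\CSP(T_1\cup T_2)$ is in P. Hence the conjecture is false unless P~$=$~NP.
\end{exa}

\section{Hard Combinations over an Infinite Domain}\label{sec:hard}

\subsection{Switches and Blockers}
All our reductions are built from two kinds of gadgets.

\begin{defi}
A \emph{switch} is a gadget with two ports which realises $\{1\}$ and $\{2\}$ and in which every solution closes a port. A \emph{blocker} is a gadget with two ports which realises $\emptyset$, $\{1\}$, and $\{2\}$ and in which no solution closes both ports.
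\end{defi}

\begin{lem}\label{lem:switch}
A structure that is not convex has a switch and a blocker. Every structure that can prevent crosses has a blocker.
\end{lem}
\begin{proof}
Suppose that the structure is not convex. Take a formula that implies a disjunction of at least two equalities but no proper subdisjunction, and add the negations of all but two of these equalities. We obtain a formula $\phi$ that implies $x=y\vee u=v$ and has solutions $s$ and $t$ with $s(u)\neq s(v)$ and $t(x)\neq t(y)$. By introducing new variables and equalities we may assume that $x,y,u,v$ are distinct variables. Exchanging $u$ with $v$ and $x$ with $y$ if necessary, we may also assume that
\[ s(v)\notin\{s(x),s(y),s(u)\} \quad\text{and}\quad t(y)\notin\{t(x),t(u),t(v)\}. \]

Let $\sigma$ be the conjunction of the four copies $\phi(x,y_i,u,v_j)$ for $i,j\in\{0,1\}$, which have no further variables in common. Its ports are $(y_0,y_1)$ and $(v_0,v_1)$. In a solution of $\sigma$, either $y_0=x=y_1$, or $x\neq y_i$ for some $i$ and then $v_0=u=v_1$. To realise $\{1\}$, glue two copies of $s$ over $\{x,y_0,u\}$ to solve the copies of $\phi$ with $i=0$, and use the same values for those with $i=1$. Symmetrically, $t$ shows that $\sigma$ realises $\{2\}$. So $\sigma$ is a switch.

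For new variables $p,q$, consider $\sigma\wedge p\neq y_1\wedge q\neq v_1$ with ports $(p,y_0)$ and $(q,v_0)$. A solution that closes both ports would close no port of $\sigma$. To realise $\{1\}$, realise $\{2\}$ in $\sigma$, set $p=y_0$, and give $q$ a new value. The set $\{2\}$ is symmetric, and for $\emptyset$ we give new values to both $p$ and $q$. So this gadget is a blocker.

Finally, in a convex structure every gadget that prevents crosses is a blocker, because a solution with the least kernel realises $\emptyset$.
\end{proof}

A \emph{clause gadget} is a formula $\gamma_1\wedge\gamma_2$, with $\gamma_i$ over $\fA_i$, together with three ports whose variables occur only in $\gamma_1$, such that
\begin{itemize}
\item every solution closes a port, and
\item each of $\{1\},\{2\},\{3\}$ is realised by a solution in which no port variable has the same value as a variable shared by $\gamma_1$ and $\gamma_2$.
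\end{itemize}

\begin{lem}\label{lem:clause}
If $\fA_1$ has a switch, $\fA_2$ has a blocker, and there is a clause gadget, then $\CSP(T_1\cup T_2)$ is NP-hard.
\end{lem}
\begin{proof}
We reduce from 3-SAT. Let $\ell$ be the number of occurrences of literals in the input. For each Boolean variable $z$ take ports $P_1,\dots,P_\ell,Q_1,\dots,Q_\ell$, and a copy of the switch on $(P_i,Q_j)$ for all $i,j$. Every solution of this \emph{variable gadget} closes all $P_i$ or all $Q_j$. It realises $\{P_1,\dots,P_\ell\}$: start with a solution of the switch that realises $\{1\}$, glue $\ell$ copies of it over the first port, and then glue $\ell$ copies of the result over all the second ports. Symmetrically, it realises $\{Q_1,\dots,Q_\ell\}$.

For each clause take a copy of the clause gadget. Join its $j$-th port by a copy of the blocker to a port of the variable gadget of the $j$-th literal. This is a port $Q_i$ if the literal is positive and a port $P_i$ if it is negative, and no port is used twice.

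Given a solution, declare $z$ to be true if all its ports $P_i$ are closed. Each clause gadget has a closed port. The port joined to it is not closed, and therefore the corresponding literal is true.

Conversely, take a satisfying assignment. In each variable gadget realise the set of all $P_i$ if the variable is true, and the set of all $Q_i$ otherwise. In each clause gadget realise $\{j\}$ for some true literal $j$. No blocker has both ports closed, so it realises the required set of ports. Glue all solutions in $\fA_1$ over the empty set, and likewise all solutions in $\fA_2$. The two kernels agree on the shared variables.
\end{proof}

\begin{lem}\label{lem:nand}
Suppose that $\fA_1$ has a switch and $\fA_2$ has a blocker. Let $\nu$ be a gadget over $\fA_2$ with three ports such that no solution closes all of them. Suppose that for each $j$ there is a solution $t_j$ which closes the other two ports, and in which each variable of port $j$ differs from the other five port variables. Then $\CSP(T_1\cup T_2)$ is NP-hard.
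\end{lem}
\begin{proof}
Let $\gamma_2=\nu$, and let $\gamma_1$ consist of three disjoint copies of the switch whose first ports are the ports of $\nu$. The ports of $\gamma_1\wedge\gamma_2$ are the second ports of the switches. Every solution closes one of them.

To realise $\{j\}$, use $t_j$ for $\gamma_2$. In switch $j$ realise $\{2\}$. In the other two switches use two copies of one solution that realises $\{1\}$. If $t_j$ gives the same value to its two closed ports, then glue these two copies over their first ports, and otherwise over the empty set. Glue the result with the solution of switch $j$ over the empty set. The kernel agrees with that of $t_j$ on the six shared variables. So we have a clause gadget, and Lemma~\ref{lem:clause} applies.
\end{proof}

\subsection{Combinations with a Transitive Structure}
Transitivity allows us to arrange gadgets along a path.

\begin{prop}\label{prop:path}
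If $\fA_1$ is transitive and not convex, and $\fA_2$ can prevent crosses, then $\CSP(T_1\cup T_2)$ is NP-hard.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:switch}, $\fA_1$ has a switch and $\fA_2$ has a blocker. Let $\gamma_2$ be empty. Let $\gamma_1$ consist of $p_0\neq p_3$ and three copies of the switch with first ports $(p_0,p_1)$, $(p_1,p_2)$, and $(p_2,p_3)$. Its ports are the three second ports, and every solution closes one of them.

To realise $\{j\}$, realise $\{2\}$ in copy $j$ and $\{1\}$ in the other two copies, and glue over $p_1$ and then over $p_2$. The result satisfies $p_0=p_{j-1}\neq p_j=p_3$. So Lemma~\ref{lem:clause} applies.
\end{proof}

\begin{prop}\label{prop:notflat}
Suppose that $\fA_1$ is not convex, and that $\fA_2$ is transitive and convex and can prevent crosses. If $\fA_2$ is not flat, then $\CSP(T_1\cup T_2)$ is NP-hard.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:switch} it suffices to construct a gadget $\nu$ as in Lemma~\ref{lem:nand}.

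\smallskip\noindent\emph{Case 1:} There is a formula $\iota$ over $\fA_2$ with an injective solution such that $\iota\wedge x=y$ is satisfiable and implies $p=q$, where $p,q$ are distinct variables and $\{p,q\}\neq\{x,y\}$.

We may assume that $p,q\notin\{x,y\}$. Indeed, if $p\in\{x,y\}$, take two copies of $\iota$ that share only $x$ and $y$, and use the two copies of $q$ in place of $p$ and $q$. The new formula has an injective solution by Lemma~\ref{lem:glue}. Now let $\nu$ be
\[ \iota(x_1,y_1,p_0,p_1)\wedge\iota(x_2,y_2,p_1,p_2)\wedge\iota(x_3,y_3,p_2,p_3)\wedge p_0\neq p_3, \]
where the copies have no further common variables, with ports $(x_j,y_j)$. No solution closes all ports. To obtain $t_j$, take an injective solution of copy $j$ and solutions of the other copies that close their ports, and glue over $p_1$ and then over $p_2$.

\smallskip\noindent\emph{Case 2:} There is no such formula.

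Let $\phi$ have an injective solution, and let $F$ be a set of equalities such that $\phi\wedge F$ is satisfiable. Then the least kernel of $\phi\wedge F$ is generated by $F$. This follows by adding the equalities one at a time and identifying the two variables each time.

As $\fA_2$ is convex but not flat, there are a satisfiable formula $\phi$ and an equivalence relation $\pi$ containing its least kernel such that $\pi$ is not the kernel of a solution, although $\phi\wedge[X]\wedge[Y]$ is satisfiable for all classes $X,Y$ of $\pi$. After identifying variables we may assume that $\phi$ has an injective solution. By the previous paragraph, $\phi$ together with all equalities of $\pi$ is unsatisfiable.

Let $F$ be a minimal set of equalities of $\pi$ such that $\phi\wedge F$ is unsatisfiable. It contains equalities $f_1,f_2,f_3$ from three different classes of $\pi$. Let $\nu$ be $\phi\wedge(F\setminus\{f_1,f_2,f_3\})$, with the variable pairs of $f_1,f_2,f_3$ as ports. Let $t_j$ be a solution of $\phi\wedge(F\setminus\{f_j\})$ with least kernel. This kernel is contained in $\pi$, and $t_j$ violates $f_j$. So $t_j$ is as required.
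\end{proof}

\begin{prop}\label{prop:not2convex}
Suppose that $\fA_2$ is transitive and flat and can prevent crosses. If $\fA_1$ is not $2$-convex, then $\CSP(T_1\cup T_2)$ is NP-hard.
\end{prop}
\begin{proof}
Some formula over $\fA_1$ implies a disjunction of at least three equalities but no proper subdisjunction. Add the negations of all but three of them, and make the six variables distinct. We obtain a formula $\phi$ that implies $x_1=y_1\vee x_2=y_2\vee x_3=y_3$ and has, for each $j$, a solution $s_j$ that satisfies only the $j$-th disjunct. The difficulty is that $s_j$ may satisfy other equalities between the variables in $L=\{x_1,y_1,x_2,y_2,x_3,y_3\}$.

By Lemma~\ref{lem:switch}, $\fA_1$ has a switch and $\fA_2$ has a blocker. Let $\gamma_1$ be the disjoint conjunction of $\phi$ and three switches with first ports $(u_\ell,v_\ell)$. Let $\gamma_2$ be the disjoint conjunction of three copies $\beta_\ell$ of the blocker, with ports $(x_\ell,y_\ell)$ and $(u_\ell,v_\ell)$. The ports of $\gamma_1\wedge\gamma_2$ are the second ports of the switches. Every solution satisfies $x_\ell=y_\ell$ for some $\ell$, hence $u_\ell\neq v_\ell$, and hence closes port $\ell$.

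To realise $\{j\}$, realise $\{2\}$ in switch $j$ and $\{1\}$ in the other switches, and glue these solutions with $s_j$ over the empty set. Let $\pi_0$ be the resulting kernel on the twelve shared variables. Its classes are subsets of $L$, the pairs $\{u_\ell,v_\ell\}$ for $\ell\neq j$, and the singletons $\{u_j\}$ and $\{v_j\}$. We need a solution of $\gamma_2$ whose kernel restricts to $\pi_0$.

A blocker realises $\emptyset$, so by Lemma~\ref{lem:glue} the least kernel $\varepsilon$ of $\gamma_2$ relates no two shared variables. Hence the equivalence relation generated by $\varepsilon$ and $\pi_0$ restricts to $\pi_0$. By flatness it suffices to show that $\gamma_2\wedge[X]\wedge[Y]$ is satisfiable for all classes $X,Y$ of $\pi_0$.
\begin{itemize}
\item If neither class is a pair $\{u_\ell,v_\ell\}$, use in all three blockers the same solution, which closes the first port.
\item If neither class is a subset of $L$, do the same with the second port.
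\item Otherwise, say $X\subseteq L$ and $Y=\{u_\ell,v_\ell\}$. Since $\ell\neq j$, the set $X$ contains at most one of $x_\ell$ and $y_\ell$. In the two blockers other than $\beta_\ell$ use the same solution, which closes the first port with some value $c$. In $\beta_\ell$ use a solution that closes the second port. By transitivity we can choose it such that the variable in $X\cap\{x_\ell,y_\ell\}$, if there is one, has the value $c$.
\end{itemize}
So $\gamma_1\wedge\gamma_2$ is a clause gadget, and Lemma~\ref{lem:clause} applies.
\end{proof}

\subsection{The Classification}
It remains to put the cases together.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The reduction in case (1) is that of Nelson and Oppen, and case (2) is Proposition~\ref{prop:2sat}. Suppose that neither case applies. If $\fA_2$ is not convex, apply Proposition~\ref{prop:path} with the roles of the structures exchanged. Otherwise $\fA_1$ is not convex. If $\fA_2$ is not flat, apply Proposition~\ref{prop:notflat}. If $\fA_2$ is flat, then $\fA_1$ is not $2$-convex, and we apply Proposition~\ref{prop:not2convex}.
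\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
The first statement is Proposition~\ref{prop:path}. For the second, let $\fA$ be transitive and unable to prevent crosses. By Lemma~\ref{lem:switch} it is convex. We claim that a formula $\phi$ has an injective solution in $\fA$ whenever each of its conjuncts has one.

Suppose otherwise. We may split a variable that occurs in several conjuncts by renaming it in some, but not all, of these conjuncts. Split variables as long as the formula remains without an injective solution. At least two variables of the resulting formula $\psi$ occur in several conjuncts, since otherwise Lemma~\ref{lem:glue} would give an injective solution. Split one of them into $x,y$ and another into $u,v$, and call the result $\psi'$. By the choice of $\psi$, each of $\psi'\wedge x=y$ and $\psi'\wedge u=v$ has a solution that satisfies no other equality between different variables.

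By convexity, $\psi$ is unsatisfiable or implies $p=q$ for two distinct variables. In the second case add $p'\neq q'$ to $\psi'$, where $p'$ and $q'$ are variables of $\psi'$ that correspond to $p$ and $q$. The two solutions above satisfy this conjunct. In both cases $\psi'$ prevents crosses, a contradiction.

Applying the claim after identifying variables shows that the kernels of the solutions of a formula do not change if we close every relation of $\fA$ under all permutations of the domain. The resulting relations are definable from equality. Since the combination depends only on the kernels, this proves the second statement.
\end{proof}

\section{Conclusion and Outlook}
Over a finite shared domain, the condition that characterises the tractable finite-domain CSPs also allows decision procedures to be combined as black boxes. The procedures must accept restrictions to subuniverses. Example~\ref{exa:needle} shows that some assumption of this kind is needed, but we do not know whether it would suffice to accept the unary relations that are primitively positively definable in the combination.

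Over an infinite shared domain, convexity is necessary for transitive structures that can prevent crosses. If only one structure is transitive, there is exactly one further tractable case. Like Nelson and Oppen we allow disequalities in the input, so these results do not cover the combinations without $\neq$ that are classified in~\cite{BGR22}. The case in which neither structure is transitive remains open. We propose the following replacement for the conjecture from~\cite{BGR22}.

\begin{qu}
Let $\fA_1$ and $\fA_2$ be admissible $\omega$-categorical structures with disjoint signatures that can prevent crosses. Is it true that $\CSP(\Th(\fA_1)\cup\Th(\fA_2))$ is NP-hard or has a polynomial-time Turing reduction to $\CSP(\fA_1)$ and $\CSP(\fA_2)$?
\end{qu}

\end{document}
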